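\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Determinant Maximization for All Matroids\\ by Two Local Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given vectors $v_1,\ldots,v_n\in\R^d$ and a matroid of rank $r\ge d$ on $[n]$,
the determinant maximization problem asks for a basis $S$ that maximizes
$\det(\sum_{i\in S}v_iv_i^\top)$. Brown, Laddha, Pittu and Singh proved that it
has a polynomial time $d^{O(d)}$-approximation, however large $r$ is.

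We give a short, self-contained proof of their theorem, with the explicit factor
$(3d)^{10d}$. A single-swap local search, run on a basis split into $d+1$ parts,
reduces the problem to rank $d$. The known cycle-exchange algorithm for rank $d$
is then analyzed by one application of Gershgorin's theorem. The proof uses no
relaxation or rounding, only textbook facts about matrices and matroids.
\end{abstract}

\section{Introduction}

Determinant maximization is the task of choosing, from vectors
$v_1,\ldots,v_n\in\R^d$, a feasible set $S$ for which
$\det(\sum_{i\in S}v_iv_i^\top)$ is as large as possible. We take the feasible
sets to be the independent sets of a matroid of rank $r\ge d$. Special cases
include Nash social welfare with additive valuations, $D$-optimal experimental
design, and the design of networks with many spanning trees; see~\cite{BLPS22}.

In these applications $r$ counts items, experiments or edges, and it can be far
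larger than $d$. One therefore wants a guarantee that depends on $d$ alone.
Brown, Laddha, Pittu and Singh~\cite{BLPS22} obtained the factor $d^{O(d)}$. The
purpose of this paper is to prove their theorem simply.

\subsection{Our Results and Contributions}

As in~\cite{BLPS22}, running time is measured in the encoding length of the
input, so the vectors have rational entries. The matroid is given by an
independence oracle.

\begin{theorem}\label{thm:main}
For vectors $v_1,\ldots,v_n\in\R^d$ and a matroid $\M=([n],\mathcal I)$ of rank
$r\ge d$, one can compute in deterministic polynomial time a basis $F$ with
\[
\det\Big(\sum_{i\in F}v_iv_i^\top\Big)\ \ge\
(3d)^{-10d}\,\max_{T\in\mathcal I}\ \det\Big(\sum_{i\in T}v_iv_i^\top\Big).
\]
\end{theorem}

We call the ground set $E$ and identify each element with its vector, although
distinct elements may carry equal vectors. We write $Q(S)=\sum_{v\in S}vv^\top$
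and $S-v+u=(S\setminus\{v\})\cup\{u\}$, where $u=v$ is allowed.

\paragraph{Technical Overview.}
The proof in~\cite{BLPS22} has three substantial parts. The first is the
sparsification theorem for the convex program of~\cite{MNST20}, together with
its rounding guarantee. The second is a perturbation analysis for an exchange
graph with two types of forward arcs. The third is a bound on a permanent,
obtained by counting derangements by their exceedances. We need none of the
three.

By the Cauchy--Binet formula, $\det Q(T)$ is a sum of $\binom rd$ terms, and an
algorithm for rank $d$ approximates only the largest. The loss is serious when
many small vectors matter collectively. We summarize all such vectors by a single
matrix $A$, which remains available no matter which $d$ elements we choose later.

\begin{lemma}\label{lem:sparse}
Given a rational $\eps\in(0,1]$, one can compute in polynomial time a basis $S$
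of $\M$ and a rational matrix $A\succ0$ such that
\begin{enumerate}
\item[(a)] $A\preceq\eps I+Q(S\setminus R)$ for every $R\subseteq S$ with
$|R|\le d$;
\item[(b)] every basis $T$ of $\M$ has a subset $X$ with $|X|\le4d^2$ and
$Q(T\setminus X)\preceq12d^3A$.
\end{enumerate}
\end{lemma}

To prove this, we split a basis into $d+1$ parts and maximize the product of
their determinants by single swaps. Property (a) holds because $d$ deletions
leave some part untouched, and (b) follows from local optimality.

We then represent $A$ by $d$ artificial vectors, which may be chosen without
regard to $\M$. By (b), the optimum is captured by $O(d^2)$ vectors, so
Cauchy--Binet loses only $d^{O(d)}$. By (a), the artificial vectors can be paid
for with elements of $S$. What remains is a problem of rank $d$.

\begin{theorem}\label{thm:rankd}
Let $\N$ be a matroid of rank $d$ whose elements are rational vectors in $\R^d$.
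Given a basis $Z$ with $\det Q(Z)>0$, one can compute in polynomial time a basis
$B$ such that $\det Q(U)\le(6d^3)^{2d}\det Q(B)$ for every basis $U$ of $\N$.
\end{theorem}

Up to constants, Theorem~\ref{thm:rankd} is due to Brown, Laddha, Pittu, Singh
and Tetali~\cite{BLPST22}, and so is the algorithm: exchange along a shortest
cycle whose gain exceeds a threshold depending on its length. We prove the
theorem in full. The main difficulty is that terms in the new determinant might
cancel. We rescale so that \emph{every arc of the cycle has the same gain}. The
relevant matrix is then diagonally dominant, and the same scaling factors show
that the new set is a basis.

\subsection{Related Work}

\paragraph{Determinant Maximization Under Matroid Constraints.}
Madan, Nikolov, Singh and Tantipongpipat~\cite{MNST20} estimated the optimum
within $d^{O(d)}$ using a relaxation that has a solution with $O(d^2)$
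fractional variables. Lemma~\ref{lem:sparse} is a combinatorial substitute for
that sparsity. Recently the approximation factor was improved to $e^{O(d)}$,
first for partition matroids~\cite{BX26,SV26} and then for all matroids by
Bansal, Li, Singh and Xu~\cite{BLSX26}. Their guarantee is asymptotically
stronger than Theorem~\ref{thm:main}, and we do not recover it. Their proof
solves a max--min relaxation, computes its curvature through maximum-entropy
duality, finds improving directions for a regularized objective on faces of
matroid polytopes, and discretizes the resulting continuous walk. They also
describe a randomized route through capacity inequalities and approximate
counting. The factor $d^{O(d)}$ turns out to require none of these tools.

\paragraph{Sources of the Techniques.}
The single-swap search is a variant of Fedorov's exchange method~\cite{Fed72},
whose analysis through leverage scores appears in~\cite{MSTX19}. Local search is
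used in~\cite{BLS24} to separate a few vectors of large leverage from the rest.
Keeping several disjoint solutions so that one escapes interference is the idea
behind peeling coresets, which Mahabadi and Vuong~\cite{MV22} applied to
determinants under partition and laminar constraints. Lemma~\ref{lem:exist} below
is the argument of~\cite{BLPST22}. Scaling a matrix according to its cycle means
goes back to Fiedler and Pt\'ak~\cite{FP67}, and a different diagonal scaling
begins the permanent estimate of~\cite{BLPS22}. Certifying a simultaneous
exchange by potentials is standard in weighted and valuated matroid
intersection~\cite{Mur96,Sch03}. To our knowledge, Lemma~\ref{lem:sparse}, the
resulting reduction to rank $d$, and the proof of Lemma~\ref{lem:improve} by
diagonal dominance are new.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the two searches and states the algorithm.
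Sections~\ref{sec:sparse}, \ref{sec:cycles} and~\ref{sec:main} prove
Lemma~\ref{lem:sparse}, Theorem~\ref{thm:rankd} and Theorem~\ref{thm:main}, in
that order. Appendix~\ref{app:matroids} records two classical exchange
properties of matroids.

\section{Preliminaries}\label{sec:prelim}

Scaling all vectors by a common denominator does not affect approximation
ratios, so we assume that the vectors of $E$ are integral. Put $D=\det(I+Q(E))$.

\subsection{Linear Algebra}
For a set $B$ of $d$ vectors, $\vol(B)=\sqrt{\det Q(B)}$ is the absolute value
of their determinant. In the order $\preceq$, the determinant is increasing on
positive semidefinite matrices and the inverse is decreasing on positive
definite matrices. We also use the following standard facts, in which $A\succ0$.
\begin{itemize}
\item \emph{Matrix determinant lemma:}
$\det(A\pm vv^\top)=(1\pm v^\top A^{-1}v)\det A$.
\item \emph{Trace bound:} $P\preceq\tr(A^{-1}P)\,A$ for every $P\succeq0$.
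\item \emph{Cauchy--Binet:} $\det Q(S)=\sum_{U\subseteq S,\,|U|=d}\det Q(U)$.
\item \emph{Gershgorin:} each eigenvalue of a square matrix $K$ lies within
distance $\sum_{j\ne i}|K_{ij}|$ of $K_{ii}$, for some $i$.
\end{itemize}

\subsection{Split Bases}

\begin{definition}[Split basis]
A \emph{split basis} is a basis $S$ of $\M$ with a partition into $d+1$ possibly
empty parts $S_0,\ldots,S_d$. For a given $\eps\in(0,1]$, its \emph{value} is
\[
\Phi=\prod_{j=0}^d\det A_j,\qquad\text{where } A_j=\eps I+Q(S_j).
\]
A \emph{move} takes $v\in S$ and $u\in E$ such that $S-v+u$ is a basis, deletes
$v$ from its part, and inserts $u$ into any one of the parts.
\end{definition}

\subsection{Exchange Graph}
Let $\N$ be a matroid of rank $d$ on vectors in $\R^d$, and let $B$ be a basis of
$\N$ with $\vol(B)>0$. Expand each element as $x=\sum_{y\in B}a(x,y)\,y$.

\begin{definition}[Exchange graph]
The graph $G(B)$ is the complete directed graph on $B$, with loops. The arc
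$y\to y'$ has \emph{gain}
\[
g(y,y')=\max\{\,|a(x,y')| : B-y+x\text{ is a basis of }\N\,\},
\]
and its \emph{label} is an element $x$ attaining this maximum.
\end{definition}

\begin{definition}[Violating walk]
A closed walk in $G(B)$ with $\ell$ arcs, $1\le\ell\le d$, is \emph{violating}
if the geometric mean of its gains exceeds $6\ell^2$.
\end{definition}

A closed walk that repeats a vertex splits into two shorter closed walks, and
one of them has at least the same geometric mean. Hence a shortest violating
walk is a cycle, possibly a loop. To \emph{exchange} along a cycle is to replace
each of its vertices in $B$ by the label of the arc leaving that vertex.

\subsection{Algorithm}

\begin{algorithm}[H]
\caption{Determinant maximization, with $\gamma=(3d)^{10d}$ and
$\eps=1/(2\gamma D)$}\label{alg}
\begin{enumerate}
\item Start from any split basis $S$. While some move multiplies $\Phi$ by more
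than $1+1/r$, make it. Then set $A=(A_0^{-1}+\cdots+A_d^{-1})^{-1}$.
\item Create a set $Z$ of $d$ new rational vectors with
$Q(Z)\preceq A\preceq4Q(Z)$. Let $\N$ be the matroid on $E\cup Z$ whose bases
are the sets $U$ with $|U|=d$ and $U\cap E\in\mathcal I$.
\item Start from $B=Z$. While $G(B)$ has a violating walk, exchange along a
shortest one.
\item Extend $B\cap E$ to a basis $F$ of $\M$ using elements of $S$. Return $F$.
\end{enumerate}
\end{algorithm}

In Step 2, Gaussian elimination gives a rational decomposition
$A=\sum_{i=1}^d\delta_iw_iw_i^\top$ with all $\delta_i>0$. We take
$Z=\{c_1w_1,\ldots,c_dw_d\}$, where $c_i$ is the integer power of $2$ with
$c_i^2\le\delta_i<4c_i^2$. The matroid $\N$ is the direct sum of $\M$ and the
free matroid on $Z$, truncated to rank $d$. The set $Z$ is a basis of $\N$, and
$\vol(Z)>0$ because $A\succ0$.

\section{Sparsity from Single Swaps}\label{sec:sparse}

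We show that the basis $S$ and matrix $A$ from Step 1 satisfy
Lemma~\ref{lem:sparse}.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We always have $\eps^{d(d+1)}\le\Phi\le D^{d+1}$, so the search stops after
polynomially many moves. Each move is found among at most $rn(d+1)$ candidates.

For (a), note that $A^{-1}\succeq A_j^{-1}$, and so $A\preceq A_j$, for every
$j$. A set $R$ of at most $d$ elements misses some part $S_j$, and then
$A\preceq A_j\preceq\eps I+Q(S\setminus R)$.

For (b), give each $v\in S_i$ the leverage $\tau_v=v^\top A_i^{-1}v$. The
leverages in $S_i$ sum to $\tr(A_i^{-1}Q(S_i))\le d$, so
\begin{equation}\label{eq:lev}
\sum_{v\in S}\tau_v\le d(d+1).
\end{equation}
By Fact~\ref{fact:bij}, there is a bijection $h:S\to T$ such that every
$S-v+h(v)$ is a basis. Let $X=\{h(v):\tau_v>1/2\}$. By~\eqref{eq:lev},
$|X|\le2d(d+1)\le4d^2$.

Fix $u=h(v)\in T\setminus X$ and an index $j$, and consider the move that deletes
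$v$ and inserts $u$ into $S_j$. By the matrix determinant lemma, the deletion
multiplies $\Phi$ by $1-\tau_v\ge1/2$. It can only decrease $A_j$, so the
insertion then multiplies $\Phi$ by at least $1+u^\top A_j^{-1}u$. Since the
search has stopped,
\[
u^\top A_j^{-1}u\ \le\ \frac{1+1/r}{1-\tau_v}-1\ \le\ 2\Big(\tau_v+\frac1r\Big).
\]
Summing over all $j$ and all $u\in T\setminus X$, and using~\eqref{eq:lev}, we
get
\[
\tr\big(A^{-1}Q(T\setminus X)\big)\ \le\ 2(d+1)\big(d(d+1)+1\big)\ \le\ 12d^3.
\]
The trace bound now gives (b).
\end{proof}

\section{Shortest Violating Cycles Double the Volume}\label{sec:cycles}

We turn to Step 3. In this section $\N$ is any matroid of rank $d$ on vectors in
$\R^d$, and $B$ is a basis with $\vol(B)>0$. The first lemma shows that the
search stops only at a good basis, and the second that each exchange makes
progress.

\begin{lemma}\label{lem:exist}
If $G(B)$ has no violating walk, then $\vol(U)\le(6d^3)^d\vol(B)$ for every
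basis $U$.
\end{lemma}

\begin{proof}
Take $h:B\to U$ from Fact~\ref{fact:bij}, so that $|a(h(y),y')|\le g(y,y')$ for
all $y,y'\in B$. The cycles of a permutation $\sigma$ of $B$ are closed walks in
$G(B)$, and each has geometric mean gain at most $6d^2$. Therefore
\[
\frac{\vol(U)}{\vol(B)}
=\Big|\det\big(a(h(y),y')\big)_{y,y'\in B}\Big|
\le\sum_\sigma\prod_{y\in B}g(y,\sigma(y))
\le d!\,(6d^2)^d\le(6d^3)^d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:improve}
Exchanging along a shortest violating walk gives a basis $B'$ with
$\vol(B')>2\vol(B)$.
\end{lemma}

\begin{proof}
Let the cycle be $y_0\to y_1\to\cdots\to y_\ell=y_0$, with indices read modulo
$\ell$. Let $x_i$ be the label of $y_i\to y_{i+1}$, and let $\lambda>6\ell^2$ be
the geometric mean of the gains. The numbers $g(y_i,y_{i+1})/\lambda$ have
product $1$, so there are positive numbers $p_i$, also indexed modulo $\ell$,
with
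\begin{equation}\label{eq:pot}
|a(x_i,y_{i+1})|=g(y_i,y_{i+1})=\lambda\,p_{i+1}/p_i .
\end{equation}
Let $i\ne j$, and let $k\in\{1,\ldots,\ell-1\}$ be congruent to $i-j$. The path
from $y_{j+1}$ to $y_i$ along the cycle, followed by the arc $y_i\to y_{j+1}$,
is a closed walk with $k<\ell$ arcs. It is not violating, so
\[
\lambda^{k-1}\frac{p_i}{p_{j+1}}\,g(y_i,y_{j+1})\le(6k^2)^k .
\]
Dividing by $\lambda^k>(6\ell^2)^k$ gives the inequality on which both claims
rest:
\begin{equation}\label{eq:chord}
\frac{p_i}{\lambda\,p_{j+1}}\,g(y_i,y_{j+1})\ \le\ (k/\ell)^{2k}\ <\ 1 .
\end{equation}

\emph{Independence.} Suppose that $B-y_i+x_j$ is a basis, with $i\ne j$. Then
$g(y_i,y_{j+1})\ge|a(x_j,y_{j+1})|=\lambda p_{j+1}/p_j$, and~\eqref{eq:chord}
gives $p_i<p_j$. By Fact~\ref{fact:tri}, $B'$ is a basis.

\emph{Volume.} Define an $\ell\times\ell$ matrix $K$ by
\[
K_{ij}=\frac{p_i}{\lambda\,p_{j+1}}\,a(x_i,y_{j+1}).
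\]
By~\eqref{eq:pot}, $|K_{ii}|=1$. Since $B-y_i+x_i$ is a basis, we have
$|a(x_i,y_{j+1})|\le g(y_i,y_{j+1})$. So~\eqref{eq:chord} gives, for every row
$i$,
\[
\sum_{j\ne i}|K_{ij}|\ \le\ \sum_{k=1}^{\ell-1}(k/\ell)^{2k}
\ \le\ \sum_{k=1}^{\ell-1}4^{-\min(k,\,\ell-k)}
\ \le\ 2\sum_{m\ge1}4^{-m}=\frac23 .
\]
For the second inequality, put $m=\min(k,\ell-k)$ and note that
$(\ell/k)^k\ge(1+m/k)^k\ge2^m$, because $1+t\ge2^t$ on $[0,1]$. By Gershgorin's
theorem, every eigenvalue of $K$ has modulus at least $1/3$. In coordinates with
respect to $B$, the elements that are not exchanged are standard unit vectors.
Hence
\[
\frac{\vol(B')}{\vol(B)}
=\Big|\det\big(a(x_i,y_{j+1})\big)_{i,j}\Big|
=\lambda^\ell\,|\det K|\ \ge\ (\lambda/3)^\ell\ >\ 2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankd}]
Run Step 3. To find a shortest violating walk, compute the $\ell$-th power of the
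gain matrix in $(\max,\times)$ arithmetic for $\ell=1,\ldots,d$. Stop when a
diagonal entry first exceeds $(6\ell^2)^\ell$, and trace back the walk. By
Lemma~\ref{lem:improve}, $B$ remains a basis and its volume more than doubles in
each round. All nonzero volumes lie between $2^{-L}$ and $2^L$ for some $L$
polynomial in the encoding length, so there are at most $2L$ rounds.
Lemma~\ref{lem:exist} gives the guarantee.
\end{proof}

\section{Combining the Two Searches}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $\eps$ has polynomial encoding length, and hence so do $A$ and $Z$.
By Lemma~\ref{lem:sparse} and Theorem~\ref{thm:rankd}, Algorithm~\ref{alg} runs
in polynomial time in exact rational arithmetic.

Adding a vector never decreases the objective, so the optimum is attained at a
basis $T$. We first compare $T$ with $B$. With $X\subseteq T$ from
Lemma~\ref{lem:sparse}(b),
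\[
Q(T)\ \preceq\ Q(X)+12d^3A\ \preceq\ 48d^3\,Q(X\cup Z).
\]
The set $X\cup Z$ has at most $\binom{5d^2}{d}\le(5ed)^d\le(14d)^d$ subsets of
size $d$, and each is a basis of $\N$. By Cauchy--Binet and
Theorem~\ref{thm:rankd},
\begin{equation}\label{eq:TB}
\det Q(T)\ \le\ (48d^3\cdot14d\cdot36d^6)^d\,\det Q(B).
\end{equation}

Next we compare $B$ with $F$. We have
$|S\setminus F|=|F\setminus S|\le|B\cap E|\le d$, so Lemma~\ref{lem:sparse}(a)
gives $Q(Z)\preceq A\preceq\eps I+Q(F)$. Since $B\subseteq F\cup Z$,
\begin{equation}\label{eq:BF}
Q(B)\ \preceq\ Q(F)+Q(Z)\ \preceq\ 2\big(\eps I+Q(F)\big).
\end{equation}
As $48\cdot14\cdot36\cdot2<3^{10}$, inequalities~\eqref{eq:TB}
and~\eqref{eq:BF} give $\det Q(T)\le\gamma\det(\eps I+Q(F))$.

It remains to remove $\eps$. If $\mu_1,\ldots,\mu_d\ge0$ are the eigenvalues of
$Q(F)$, then
\[
\det(\eps I+Q(F))=\prod_i(\eps+\mu_i)
\le\prod_i\mu_i+\eps\prod_i(1+\mu_i)\le\det Q(F)+\eps D .
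\]
Thus $\det Q(T)\le\gamma\det Q(F)+1/2$. Both determinants and $\gamma$ are
integers, so $\det Q(T)\le\gamma\det Q(F)$.
\end{proof}

\appendix
\section{Matroids}\label{app:matroids}

The first fact is Brualdi's exchange theorem~\cite{Bru69}; see
also~\cite[Chapter~39]{Sch03}.

\begin{fact}\label{fact:bij}
If $S$ and $T$ are bases of a matroid, then some bijection $h:S\to T$ makes
$S-v+h(v)$ a basis for every $v\in S$.
\end{fact}

The second is a form of the unique matching lemma~\cite[Theorem~39.13]{Sch03}.
We include a proof of the form used above.

\begin{fact}\label{fact:tri}
Let $B$ be a basis of a matroid, let $y_1,\ldots,y_\ell\in B$ be distinct, and
let $x_1,\ldots,x_\ell$ be elements such that each $B-y_i+x_i$ is a basis.
Suppose there are real numbers $p_1,\ldots,p_\ell$ such that $p_i<p_j$ whenever
$i\ne j$ and $B-y_i+x_j$ is a basis. Then
$B'=(B\setminus\{y_1,\ldots,y_\ell\})\cup\{x_1,\ldots,x_\ell\}$ is a basis.
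\end{fact}

\begin{proof}
If $x_j\in B$, then $x_j=y_j$. Otherwise $x_j$ and the elements $y\in B$ for
which $B-y+x_j$ is a basis form a circuit, and this circuit contains $y_j$. In
either case $B'\cup\{y_i:p_i<p_j\}$ spans $y_j$ in the matroid. By induction in
increasing order of $p_j$, the set $B'$ spans every $y_j$, and hence all of $B$.
Since $|B'|\le|B|$, it is a basis.
\end{proof}

\end{document}
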